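\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\newcommand{\Vrep}{V\!rep}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\brk}[1]{\langle #1\rangle}

\title{Short proofs for modulated semi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 13F60}

\begin{document}

\begin{abstract}
We give short proofs of the $c$-vector theorem and the virtual stability theorem of Igusa, Orr, Todorov and Weyman, for every finite dimensional hereditary algebra over every field. The mutation rule for $c$-vectors comes from one identity for the Euler form. The stability theorem comes from cancelling maps between two modules. The virtual generic decomposition theorem is also included.
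\end{abstract}

\maketitle

\section*{Introduction}

Determinantal semi-invariants \cite{S}, \cite{King}, \cite{DW} connect the representations of a quiver with the combinatorics of its cluster algebra \cite{IOTW1}, \cite{Ch}. Igusa, Orr, Todorov and Weyman \cite{IOTW} extended this connection to an arbitrary finite dimensional hereditary algebra $\Lambda$ over a field $K$. Here we prove their three main theorems, in the same generality, by direct arguments with modules.

A \emph{presentation} is a map $P\to Q$ of projective modules. Its dimension vector is $[Q]-[P]\in\ZZ^n$, where $[N]$ denotes the dimension vector of a module $N$. The presentations of dimension vector $\alpha$, taken up to stabilization, form the space $\Vrep(\Lambda,\alpha)$. The first theorem describes its general element.

\begin{thm*}[Virtual Generic Decomposition Theorem \ref{generic}]
Let $K$ be infinite. If $\alpha\in\ZZ^n$ is a nonnegative rational combination of the dimension vectors of the distinct components of a rigid presentation, then the coefficients are integers, and the corresponding direct sum is the general element of $\Vrep(\Lambda,\alpha)$.
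\end{thm*}

Each real Schur root $\beta$ has an exceptional module $M_\beta$ and a semi-invariant $p\mapsto\det\Hom(p,M_\beta)$. In Section \ref{sec:stab} we find the vectors $\alpha$ for which this semi-invariant is nonzero. Their convex hull is denoted $D(\beta)$.

\begin{thm*}[Virtual Stability Theorem \ref{stability}]
For $\alpha\in\ZZ^n$ and a real Schur root $\beta$ the following are equivalent.
\begin{enumerate}
\item $\Hom(p,M_\beta)$ is bijective for some presentation $p$ of dimension vector $\alpha$.
\item $\brk{\alpha,\beta}=0$, and $\brk{\alpha,\beta'}\le0$ for every real Schur subroot $\beta'$ of $\beta$.
\item $\Vrep(\Lambda,\alpha)$ has a nonzero determinantal semi-invariant of det-weight $\beta$.
\end{enumerate}
\end{thm*}

The proof in \cite{IOTW} constructs subroots inside rank 2 subcategories. It treats sincere roots, general roots and finite fields in turn. We instead write $\alpha$ as a difference of objects perpendicular to $M_\beta$ and cancel until the unwanted term is zero.

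In Section \ref{sec:c} we prove the main theorem.

\begin{thm*}[$c$-vector Theorem \ref{cvector}]
Let $T=\bigoplus_{i=1}^nT_i$ be a cluster tilting object and put $f_i=\dim_K\End T_i$. There are unique real Schur roots $\beta_j$ with $[T_i]\in D(\beta_j)$ for $i\ne j$. The $c$-vectors of $T$ are $c_i=\pm\beta_i$, with the sign determined by $\brk{[T_i],c_i}=-f_i$.
\end{thm*}

The difficulty is to show that the basis dual to the $[T_i]$ obeys the Fomin--Zelevinsky mutation rule. In \cite{IOTW} this is done by a reduction to rank 2, which depends on the stability theorem, followed by a computation in the Auslander--Reiten quiver and an application of \cite{NZ}. Speyer and Thomas \cite{ST} describe the $c$-vectors of a species using braid moves on exceptional sequences, a bijection of Buan, Reiten and Thomas, and the frameworks of Reading and Speyer. Over finite fields, Hubery \cite{H2} and Rupel \cite{Ru} match mutation of tilting modules with matrix mutation using approximations and the Auslander--Reiten translation. Fu \cite{Fu} and Treffinger \cite{Tr} take the dual basis as the definition of the $c$-vectors of an algebra, and show that it consists of signed dimension vectors.

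We obtain the mutation rule from the identity \eqref{key}. Its right side is a sum of two nonnegative terms. Both vanish whenever the mutation changes the vector in question, since there are never nonzero maps in both directions between two components of a rigid object. No exceptional sequences, Auslander--Reiten theory or reduction of rank are needed, and the stability theorem is not used. Besides standard homological algebra we quote the Happel--Ringel Lemma, the uniqueness of $M_\beta$, and Hubery's theorem on mutation. The last two are needed already to state the results.

Several ingredients are not new. Lemma \ref{rigid} rests on an observation which \cite{IOTW} attributes to Schofield, and the proof of Theorem \ref{generic} condenses the one given there. Lemma \ref{HN} is a Harder--Narasimhan argument, and Lemma \ref{cone} belongs to the theory of perpendicular categories \cite{GL}. The quotient by a trace in Lemma \ref{top} appears in \cite{H1} and \cite{Ig}, and is the brick label of \cite{As}. The duality in Lemma \ref{dual} is that of \cite{AIR}, and Lemma \ref{exchange} uses the universal extension of Bongartz \cite{Bo}. The formula for the exchange matrix in terms of $c$-vectors is that of \cite{NZ}. Our contribution is the cancellation argument of Section \ref{sec:stab} and the derivation of the mutation rule from \eqref{key}.

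\section{Basic definitions}

Throughout, $K$ is any field and $\Lambda$ is a basic finite dimensional hereditary $K$-algebra with indecomposable projectives $P_1,\dots,P_n$. Modules are finite dimensional.

\subsection{Presentations and the Euler form}

We regard a presentation $p:P\to Q$ as a complex in degrees $-1,0$ in the bounded derived category, and write $\Ext^i(X,Y)=\Hom(X,Y[i])$. Since $\Lambda$ is hereditary, every complex is isomorphic to the sum of its shifted cohomology modules. Up to isomorphism, the presentations are thus the objects $A\oplus P[1]$ with $A$ a module and $P$ projective. They are closed under extensions. The \emph{Euler form} on $\ZZ^n$ is
\[
\brk{[X],[Y]}=\sum_i(-1)^i\dim_K\Ext^i(X,Y).
\]
We usually omit the square brackets inside the form. It is nondegenerate, and the $[P_i]$ are a basis of $\ZZ^n$. If $\End X$ is a division algebra, its dimension divides $\brk{X,v}$ and $\brk{v,X}$ for all $v\in\ZZ^n$.

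For a presentation $X=(p:P\to Q)$ and a module $N$, the kernel and cokernel of $\Hom(p,N)$ are $\Hom(X,N)$ and $\Ext^1(X,N)$. We write $X\perp N$ if both are zero. A module is \emph{generated} by $N$ if it is a quotient of some $N^a$. Since $\Ext^2$ vanishes between presentations, we have two rules which will be used constantly.
\begin{itemize}
\item[(Q)] If $\Ext^1(X,N)=0$, then $\Ext^1(X,N')=0$ for every $N'$ generated by $N$.
\item[(S)] If $\Ext^1(N,X)=0$, then $\Ext^1(N',X)=0$ for every submodule $N'\subseteq N$.
\end{itemize}

\subsection{Rigid objects}

A presentation $X$ is \emph{rigid} if $\Ext^1(X,X)=0$. An indecomposable rigid module is \emph{exceptional}, and its dimension vector $\beta$ is a \emph{real Schur root}. The module is determined up to isomorphism by $\beta$ \cite[Section 2]{H1} and is denoted $M_\beta$. The \emph{real Schur subroots} of $\beta$ are the dimension vectors of the exceptional submodules of $M_\beta$.

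\begin{lem}[Happel--Ringel {\cite[Lemma 4.1]{HR}}]\label{HR}
If $X,Y$ are indecomposable modules and $\Ext^1(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective.
\end{lem}

\begin{lem}\label{rigid}
Let $R=R_1\oplus\dots\oplus R_r$ be a rigid presentation with the $R_i$ indecomposable and pairwise nonisomorphic.
\begin{enumerate}
\item[(a)] Each $\End R_i$ is a division algebra. For $i\ne j$, one of $\Hom(R_i,R_j)$ and $\Hom(R_j,R_i)$ is zero.
\item[(b)] The $[R_i]$ are linearly independent. A rational combination of them which lies in $\ZZ^n$ has integer coefficients.
\item[(c)] If $r=n$ and $R\oplus X$ is a rigid presentation, then $X\in\add R$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a cycle of nonzero nonisomorphisms between those $R_i$ which are modules. By Lemma \ref{HR} and a comparison of lengths, it contains a proper surjection followed by a proper injection. Their composite contradicts Lemma \ref{HR}, so there is no such cycle. The same applies to the shifted projectives. Also $\Ext^m(P[1],A)=0$ for every module $A$ and $m\ne1$. Putting the shifted projectives last, we can therefore number the $R_i$ so that $\Ext^m(R_j,R_i)=0$ for $j>i$ and all $m$. This proves (a).

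The matrix with entries $\brk{R_i,R_j}/\dim_K\End R_i$ is then integral and unitriangular. It sends the coefficients of $v=\sum r_j[R_j]$ to the numbers $\brk{R_i,v}/\dim_K\End R_i$, which are integers if $v\in\ZZ^n$. This proves (b). In particular $r\le n$, which gives (c).
\end{proof}

\begin{lem}\label{prim}
Proportional real Schur roots are equal.
\end{lem}

\begin{proof}
Let $\beta'=c\beta$, so $c>0$. Since $\brk{\beta,\beta}=\dim_K\End M_\beta$ divides $\brk{\beta,\beta'}=c\brk{\beta,\beta}$, the number $c$ is an integer. By symmetry so is $1/c$.
\end{proof}

\subsection{Virtual representations}

The space $\Vrep(\Lambda,\alpha)$ is the direct limit of the affine spaces $\Hom(P,Q)$ with $[Q]-[P]=\alpha$, under the maps $p\mapsto p\oplus1$. It is irreducible when $K$ is infinite.

\begin{thm}[Virtual Generic Decomposition Theorem]\label{generic}
Let $K$ be infinite, let $R_1,\dots,R_r$ be as in Lemma \ref{rigid}, and let $\alpha=\sum r_i[R_i]\in\ZZ^n$ with $r_i\in\QQ_{\ge0}$. Then the $r_i$ are integers, and the elements of $\Vrep(\Lambda,\alpha)$ isomorphic to $X=\bigoplus R_i^{r_i}$ form an open dense set.
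\end{thm}

\begin{proof}
Integrality is Lemma \ref{rigid}(b). For presentations $p,q$, the group $\Ext^1(p,q)$ is the cokernel of the linear map $(u,v)\mapsto qu-vp$. Hence the $p\in\Vrep(\Lambda,\alpha)$ for which $p\oplus X$ is rigid form an open set. It contains every $p\cong X$, so it is nonempty and dense. Conversely, if $p\oplus X$ is rigid, then $[p]=[X]$ forces $p\cong X$, by Lemma \ref{rigid}(b) applied to the components of $p\oplus X$.
\end{proof}

\section{Virtual stability theorem}\label{sec:stab}

\subsection{Statement of the theorem}

If $N$ is a module with $\brk{\alpha,N}=0$, then $\sigma_N(p)=\det_K\Hom(p,N)$ is a \emph{determinantal semi-invariant} on $\Vrep(\Lambda,\alpha)$, of \emph{det-weight} $[N]$. It is nonzero at $p$ exactly when $p\perp N$.

\begin{thm}[Virtual Stability Theorem]\label{stability}
Let $K$ be any field, $\alpha\in\ZZ^n$, and $\beta$ a real Schur root. The following are equivalent.
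\begin{enumerate}
\item There is a presentation $X$ with $[X]=\alpha$ and $X\perp M_\beta$.
\item $\brk{\alpha,\beta}=0$, and $\brk{\alpha,\beta'}\le0$ for every real Schur subroot $\beta'$ of $\beta$.
\item $\Vrep(\Lambda,\alpha)$ has a nonzero determinantal semi-invariant of det-weight $\beta$.
\end{enumerate}
\end{thm}

The set $D(\beta)$ is the convex hull in $\RR^n$ of the vectors satisfying (1). For the rest of this section $M=M_\beta$.

\subsection{Two lemmas}

\begin{lem}\label{HN}
If (2) holds, then $\brk{\alpha,C}\ge0$ for every module $C$ generated by $M$.
\end{lem}

\begin{proof}
Put $\theta=\brk{\alpha,-}$. Among the submodules of $M$ on which $\theta$ is largest, choose a minimal one, $N$. Then $\theta>0$ on nonzero quotients of $N$, and $\theta\le0$ on submodules of $M/N$. So $\Hom(N,M/N)=0$. By (S), the exact sequence
\[
0=\Hom(N,M/N)\to\Ext^1(N,N)\to\Ext^1(N,M)=0
\]
shows that $N$ is rigid. An indecomposable summand of $N$ would be an exceptional submodule of $M$ with $\theta>0$, contrary to (2). Hence $N=0$. As $\theta(M)=0$, it follows that $\theta\ge0$ on quotients of $M$. Finally, $C$ has a filtration whose factors are quotients of $M$.
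\end{proof}

\begin{lem}\label{cone}
Let $g$ be a map of modules such that $\Hom(g,M)$ and $\Ext^1(g,M)$ are bijective. Then $\ker g\perp M$ and $\coker g\perp M$.
\end{lem}

\begin{proof}
The cone of $g$ is $\coker g\oplus(\ker g)[1]$, and it has no nonzero map to any shift of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{stability}}

$(2)\Rightarrow(1)$. For a projective $P$, a basis of $\Hom(P,M)$ over $\End M$ gives a map $u:P\to M^a$ to which Lemma \ref{cone} applies. Thus
\[
[P]=a\beta+[\ker u]-[\coker u],
\]
where $\ker u$ is projective, $\coker u$ is generated by $M$, and both are perpendicular to $M$. Write $\alpha$ as a difference of dimension vectors of two projectives and apply this to each. The multiples of $\beta$ cancel, because $\brk{\alpha,\beta}=0\ne\brk{\beta,\beta}$. We obtain
\begin{equation}\label{diff}
\alpha=[A]-[C]-[P'],
\end{equation}
where $A,C,P'$ are modules perpendicular to $M$, $C$ is generated by $M$, and $P'$ is projective.

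Choose such an expression with $\dim_KC$ minimal. Then $\Hom(A,C)=0$. Indeed, given a nonzero $g:A\to C$, Lemma \ref{cone} would let us replace $A,C$ by $\ker g,\coker g$. Since $C$ is generated by $M$, we also have $\Hom(P',C)=0$, and $\Ext^1(A,C)=0=\Ext^1(C,C)$ by (Q). Lemma \ref{HN} and \eqref{diff} now give
\[
0\le\brk{\alpha,C}=-\dim_K\End C.
\]
So $C=0$, and $X=A\oplus P'[1]$ satisfies (1).

$(1)\Rightarrow(2)$. We have $\brk{X,M}=0$, and $\Hom(X,M')=0$ for every submodule $M'\subseteq M$.

$(1)\Rightarrow(3)$. Take $\sigma_M$.

$(3)\Rightarrow(1)$. Let $p\perp N$ with $[p]=\alpha$ and $[N]=\beta$. Every quotient $I$ of $\coker p$ has $\Hom(I,N)=0$. Hence
\begin{equation}\label{quot}
\brk{\alpha,\beta}=0,\qquad\brk{I,\beta}\le0\ \text{ for every quotient $I$ of $\coker p$}.
\end{equation}
The image $I$ of a nonzero map $\coker p\to M$ would have $\brk{I,\beta}=\dim_K\Hom(I,M)>0$ by (S). So $\Hom(p,M)$ is injective, and it is bijective because $\brk{\alpha,\beta}=0$. \qed

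\begin{rem}
Condition (3) can be weakened in two ways.

(a) For infinite $K$ the word ``determinantal'' may be dropped. Let $\sigma$ be any semi-invariant of det-weight $\beta$ on $\Vrep(\Lambda,\alpha)$. Thus $\sigma$ is polynomial on each $\Hom(P,Q)$, automorphisms of $P$ and $Q$ multiply it by nonzero constants, and scaling a summand $P'$ of $P$ or $Q$ by $t$ multiplies it by $t^{\brk{P',\beta}}$. We check \eqref{quot} for any $p:P\to Q$ with $\sigma(p)\ne0$. The equality follows from $tp=pt$. Given $I$, let $\iota:\Omega\to Q$ be the kernel of $Q\to I$, write $p=\iota g$, and put
\[
p_t=\begin{bmatrix}g&t\\0&\iota\end{bmatrix}:P\oplus\Omega\to\Omega\oplus Q.
\]
Row and column operations turn $p_1$ into $p\oplus1_\Omega$, so $\sigma(p_1)\ne0$. Scaling $\Omega$ in the source by $t$ and $Q$ by $t^{-1}$ gives $\sigma(p_t)=t^{-\brk{I,\beta}}\sigma(p_1)$. This is a polynomial in $t$, so $\brk{I,\beta}\le0$.

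(b) For finite $K$ it suffices that $\sigma_N$ be nonzero as a polynomial. It is then nonzero at a point over a finite extension $L$. The algebra $\Lambda\otimes_KL$ is hereditary and $M\otimes_KL$ is rigid. The proofs of $(3)\Rightarrow(1)\Rightarrow(2)$ use only the rigidity of $M$, and extension of scalars preserves the Euler form. So (2) holds.
\end{rem}

\section{$c$-vectors and semi-invariants}\label{sec:c}

\subsection{Definition of $c$-vectors}

A \emph{cluster tilting object} is a rigid presentation $T=T_1\oplus\dots\oplus T_n$ with the $T_i$ indecomposable and pairwise nonisomorphic. These correspond to the cluster tilting objects of the cluster category \cite{BMRRT}.

\begin{thm}[Hubery {\cite[Theorem 19]{H1}}]\label{hubery}
For each $T$ and $k$ there is, up to isomorphism, exactly one $T_k'\not\cong T_k$ such that replacing $T_k$ by $T_k'$ gives a cluster tilting object $\mu_kT$. Up to numbering, every cluster tilting object is obtained from $\Lambda[1]=\bigoplus P_i[1]$ by a sequence of these mutations.
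\end{thm}

Put $x_+=\max(x,0)$. The mutation $\mu_k$ of a $2n\times n$ matrix $(b_{ij})$ is the involution which changes the signs of row $k$ and column $k$, and replaces every other entry by
\begin{equation}\label{FZ}
b_{ij}'=b_{ij}+b_{ik}(-b_{kj})_++(b_{ik})_+b_{kj}.
\end{equation}
The correction is $b_{ik}|b_{kj}|$ if $b_{ik}b_{kj}>0$ and is zero otherwise, so this is the rule of \cite{FZ}. The initial matrix $\widetilde B_0$ has the identity as its lower half. Its upper half has entries $(\brk{e_j,e_i}-\brk{e_i,e_j})/\brk{e_i,e_i}$, where the $e_i$ are the unit vectors. If $T=\mu_{k_r}\cdots\mu_{k_1}\Lambda[1]$, the \emph{$c$-vectors} $c_1,\dots,c_n$ of $T$ are the columns of the lower half of $\mu_{k_r}\cdots\mu_{k_1}\widetilde B_0$.

\subsection{$c$-vector theorem}

\begin{thm}[$c$-vector Theorem]\label{cvector}
Let $K$ be any field, let $T$ be a cluster tilting object, and put $f_i=\dim_K\End T_i$.
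\begin{enumerate}
\item There are unique real Schur roots $\beta_1,\dots,\beta_n$ with $[T_i]\in D(\beta_j)$ for all $i\ne j$.
\item $c_i=(-f_i/\brk{T_i,\beta_i})\beta_i=-\varepsilon_i\beta_i$, where $\varepsilon_i=\pm1$ is the sign of $\brk{T_i,\beta_i}$.
\item $\brk{T_i,c_i}=-f_i$.
\end{enumerate}
In particular the $c$-vectors do not depend on the sequence of mutations.
\end{thm}

By Lemma \ref{rigid}(b) we may define $\gamma_j\in\QQ^n$ and $b_{ij}\in\QQ$ by
\[
\brk{T_i,\gamma_j}=\delta_{ij}f_j,\qquad f_ib_{ij}=\brk{\gamma_j,\gamma_i}-\brk{\gamma_i,\gamma_j}.
\]
Let $\widetilde B(T)$ have upper half $(b_{ij})$ and lower half with columns $-\gamma_j$. The plan is to show that each $\gamma_j$ is a real Schur root up to sign, and that $\widetilde B(\mu_kT)=\mu_k\widetilde B(T)$.

\subsection{One mutation}\label{ss:one}

Let $T=U\oplus T_k$ and $T'=\mu_kT=U\oplus T_k'$. Primes denote the data of $T'$, and $j$ denotes an index different from $k$. By Lemma \ref{rigid}(c), $T\oplus T_k'$ is not rigid. After interchanging $T$ and $T'$ if necessary, we may assume throughout this subsection that
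\begin{equation}\label{left}
\Ext^1(T_k',T_k)\ne0.
\end{equation}

\begin{lem}\label{top}
There is an exceptional module $M$ with $U\perp M$, $\gamma_k=[M]$ and $\End M\cong\End T_k$. Moreover $\brk{\gamma_k,\gamma_j}\le0$, with equality if $\Hom(T_j,T_k)=0$.
\end{lem}

\begin{proof}
By \eqref{left}, $T_k$ is not a shifted projective, so it is a module. Let $U_0$ be the module part of $U$. Let $V\subseteq T_k$ be the sum of the images of all maps $U_0\to T_k$, and put $M=T_k/V$. By (Q),
\[
\Ext^1(T,V)=\Ext^1(T_k',V)=\Ext^1(T,M)=0.
\]
In view of \eqref{left}, $V\ne T_k$. As $\End T_k$ is a division algebra, $\Hom(T_k,V)=0$. Also every map $U\to T_k$ factors through $V$. Applying $\Hom(T,-)$ to $0\to V\to T_k\to M\to0$, we find that $U\perp M$ and $\Hom(T_k,M)\cong\End T_k$. Hence $[M]=\gamma_k$.

By (S), $\Ext^1(V,T)=0$, and then $\Ext^1(V,V)=0$ by (Q). So $T\oplus V$ is rigid, and $V\in\add T$ by Lemma \ref{rigid}(c). Since $\Hom(T_k,V)=0$, in fact $V\in\add U$. Thus $V\perp M$, which gives $\Ext^i(M,M)\cong\Ext^i(T_k,M)$ for $i=0,1$. So $M$ is rigid, and the natural ring map $\End T_k\to\End M$ is bijective. Hence $M$ is exceptional.

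Finally, $\gamma_k=[T_k]-[V]$. So $\brk{\gamma_k,\gamma_j}$ is $-f_j$ times the multiplicity of $T_j$ as a summand of $V\subseteq T_k$.
\end{proof}

\begin{lem}\label{dual}
We have $\gamma_k'=-\gamma_k$ and $f_k'=f_k$. Moreover $\brk{\gamma_j',\gamma_k'}\le0$, with equality if $\Hom(T_k',T_j)=0$.
\end{lem}

\begin{proof}
Put $P^*=\Hom_\Lambda(P,\Lambda)$. Sending $X=(P\to Q)$ to $X^\vee=(Q^*\to P^*)$ is a duality between presentations over $\Lambda$ and over $\Lambda^{op}$, with $\Ext^i(Y^\vee,X^\vee)\cong\Ext^i(X,Y)$. Identify dimension vectors over the two algebras by means of $\DD=\Hom_K(-,K)$. Then $\brk{v,w}^{op}=\brk{w,v}$. Since $\Hom(P^*,\DD N)\cong\DD\Hom(P,N)$, we also have $\brk{X^\vee,v}^{op}=-\brk{X,v}$.

Thus $(T')^\vee$ is a cluster tilting object whose $\gamma$-vectors are the $-\gamma_i'$, and the ordered pair $(T')^\vee,T^\vee$ satisfies \eqref{left}. Lemma \ref{top} for this pair gives the assertion about $\brk{\gamma_j',\gamma_k'}$. It also shows that $-\gamma_k'$ is a real Schur root with $\brk{\gamma_k',\gamma_k'}=f_k'$. Both $-\gamma_k'$ and $\gamma_k$ lie on the line defined by $\brk{T_i,-}=0$ for $i\ne k$. They are equal by Lemma \ref{prim}, and then $f_k'=\brk{\gamma_k,\gamma_k}=f_k$.
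\end{proof}

\begin{lem}\label{exchange}
We have $\gamma_j'=\gamma_j+m_j\gamma_k$ with $m_j\ge0$. If $m_j>0$, then $\Hom(T_k,T_j)\ne0$ and $\Hom(T_j,T_k')\ne0$.
\end{lem}

\begin{proof}
First, $\Ext^1(T_k,T_k')=0$. Otherwise Lemma \ref{top} would apply to $T'$, making $\gamma_k'=-\gamma_k$ a dimension vector of a module. A basis of $\Ext^1(T_k',T_k)$ over $\End T_k$ defines a triangle
\[
T_k^a\to Y\to T_k'\to T_k^a[1]
\]
in which $Y$ is a presentation and $\Ext^1(Y,T_k)=0$. The groups $\Ext^1(T,Y)$ and $\Ext^1(Y,T')$ vanish, since they do when $Y$ is replaced by $T_k$ or $T_k'$. From $\Ext^1(Y,T_k\oplus T_k')=0$ we then get $\Ext^1(Y,Y)=0$. So $Y\in\add T$ by Lemma \ref{rigid}(c).

Let $y_j$ be the multiplicity of $T_j$ in $Y$ and put $m_j=y_jf_j/f_k$. The triangle gives $\brk{T_k',\gamma_j}=y_jf_j$, and Lemma \ref{dual} gives $\brk{T_k',\gamma_k}=-f_k$. Hence $\gamma_j+m_j\gamma_k$ satisfies the equations defining $\gamma_j'$.

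Let $y_j>0$. If $\Hom(T_k,T_j)=0$, the projection $Y\to T_j$ factors through $T_k'$, so $T_j$ is a summand of $T_k'$. If $\Hom(T_j,T_k')=0$, the inclusion $T_j\to Y$ factors through $T_k^a$, so $T_j$ is a summand of $T_k^a$. Both are impossible.
\end{proof}

\begin{prop}\label{rule}
$m_j=(-b_{kj})_+$.
\end{prop}

\begin{proof}
Substituting $\gamma_j'=\gamma_j+m_j\gamma_k$, $\gamma_k'=-\gamma_k$ and $\brk{\gamma_k,\gamma_k}=f_k$, we obtain
\begin{equation}\label{key}
f_k(b_{kj}+m_j)=-\brk{\gamma_k,\gamma_j}-\brk{\gamma_j',\gamma_k'}.
\end{equation}
By Lemmas \ref{top} and \ref{dual}, the right side is nonnegative. So $m_j\ge\max(0,-b_{kj})$. Suppose $m_j>0$. By Lemma \ref{exchange}, and Lemma \ref{rigid}(a) for $T$ and $T'$, we have $\Hom(T_j,T_k)=0=\Hom(T_k',T_j)$. Both terms on the right of \eqref{key} then vanish, so $m_j=-b_{kj}$.
\end{proof}

\subsection{Proof of Theorem \ref{cvector}}

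We first show that $\widetilde B(\mu_kT)=\mu_k\widetilde B(T)$. Both mutations are involutions, so we may assume \eqref{left}. By Subsection \ref{ss:one},
\[
\gamma_k'=-\gamma_k,\qquad\gamma_j'=\gamma_j+(-b_{kj})_+\gamma_k\quad(j\ne k).
\]
The entries of $-\gamma_k$ are nonpositive, so this is exactly the mutation rule for the lower half. For the upper half, expand the skew-symmetric form $f_ib_{ij}'=\brk{\gamma_j',\gamma_i'}-\brk{\gamma_i',\gamma_j'}$. Row $k$ and column $k$ change sign, and for $i,j\ne k$ we get
\[
f_ib_{ij}'=f_ib_{ij}+f_ib_{ik}(-b_{kj})_++(-b_{ki})_+f_kb_{kj}.
\]
Since $f_k(-b_{ki})_+=f_i(b_{ik})_+$, this is \eqref{FZ}.

For $T=\Lambda[1]$ we have $\gamma_j=-e_j$ and $\widetilde B(T)=\widetilde B_0$. By induction on the number of mutations, $c_i=-\gamma_i$ for every $T$. This proves (3).

Now fix $T$ and $j$, and apply Lemmas \ref{top} and \ref{dual} to $T$ and $\mu_jT$, in the order which satisfies \eqref{left}. They give a real Schur root $\beta_j$ with $\gamma_j=\pm\beta_j$ and $T_i\perp M_{\beta_j}$ for $i\ne j$. So $[T_i]\in D(\beta_j)$ for $i\ne j$. Any other real Schur root $\beta$ with this property has $\brk{T_i,\beta}=0$ for $i\ne j$. It is therefore proportional to $\beta_j$, and equals $\beta_j$ by Lemma \ref{prim}. This proves (1). Finally, $\brk{T_j,\gamma_j}=f_j$ gives $\brk{T_j,\beta_j}=\varepsilon_jf_j$ and $\gamma_j=\varepsilon_j\beta_j$, which proves (2). \qed

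\subsection{Example}

Take the $\RR$-modulated quiver $\CC\leftarrow\RR$ with bimodule $\CC$, and let $T=P_1\oplus P_2$. Then $\gamma_i=e_i$, $(f_1,f_2)=(2,1)$, $\brk{e_1,e_2}=0$ and $\brk{e_2,e_1}=-2$. So $b_{12}=-1$ and $b_{21}=2$. Both mutations of $T$ satisfy \eqref{left}.

For $k=1$ we have $V=0$ and $M=P_1$. The triangle comes from $0\to P_1\to P_2^2\to T_1'\to0$, so $m_2=2f_2/f_1=1$. Both sides of \eqref{key} are zero, and the $c$-vectors of $\mu_1T$ are $e_1$ and $-e_1-e_2$.

For $k=2$ we have $V=P_1$ and $[M]=e_2$. Here $T_2'=P_2[1]$ and $Y=0$, so $m_1=0$. Both sides of \eqref{key} equal $2$, and the $c$-vectors of $\mu_2T$ are $-e_1$ and $e_2$.

\end{document}
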